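\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\C{\mathbf{C}}
\def\E{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\T{\mathscr{T}}
\def\Cat{\mathcal{C}}
\def\one{\mathbf{1}}
\def\g{\mathfrak{g}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{Totally positive integers, fusion categories, and unitary designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guralnick and Tiep proved Larsen's conjecture that a finite subgroup of $U(d)$ can share only a few moments with $U(d)$. Their proof uses the classification of finite simple groups, which has no counterpart for finite quantum groups. We prove by an arithmetic argument that a bound independent of $d$ holds in the quantum case too. No object of a weakly integral fusion category, and so no representation of a semisimple Hopf algebra, is a unitary $8$-design. If the category is braided, no object is a $6$-design, and this is sharp. For finite groups this recovers the optimal uniform bound without the classification. We also give a bound which is uniform over all compact connected groups and all their representations.
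\end{abstract}

\maketitle

\section{Introduction}

A finite subgroup $\Gamma$ of $U(d)$ is a \emph{unitary $t$-design} if $|\Tr g|^{2k}$ has the same average over $\Gamma$ as over $U(d)$ for all $k\le t$ (see \cite{RS}). Larsen conjectured that this is essentially impossible for $t=4$ \cite{Katz}. By work of Guralnick--Tiep \cite{GT} and Bannai--Navarro--Rizo--Tiep \cite{BNRT}, one has $t\le 3$ when $d\ge3$ and $t\le5$ when $d=2$. These results depend on the classification of finite simple groups.

The question makes sense in any fusion category. For an object $X$, put
$$m_k(X)=\dim\Hom\bigl(\one,(X\otimes X^*)^{\otimes k}\bigr),\qquad
u_k(d)=\int_{U(d)}|\Tr g|^{2k}\,dg .$$
We say that $X$ is a \emph{$t$-design for $U(d)$} if $m_k(X)=u_k(d)$ for $1\le k\le t$. We do not require $X$ to have dimension $d$. Quantum groups at roots of unity give $t$-designs for all $t$ and $d$. The question is whether there is a bound on $t$ for the \emph{weakly integral} categories, those whose Frobenius--Perron dimension is an integer. These include the representation categories of all finite quantum groups, and more generally of all semisimple Hopf and quasi-Hopf algebras. We know of no earlier bound independent of $d$ in this setting. We prove two.

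\begin{theorem}\label{thm:eight}
Let $d\ge2$. No object of a weakly integral fusion category is an $8$-design for $U(d)$.
\end{theorem}

\begin{theorem}\label{thm:six}
Let $d\ge2$. No object of a weakly integral braided fusion category is a $6$-design for $U(d)$.
\end{theorem}

\begin{remark}
The binary icosahedral group is a $5$-design for $U(2)$, so the number $6$ in Theorem~\ref{thm:six} cannot be lowered. For finite groups the statement is contained in \cite{GT,BNRT}, and only the proof is new. We do not reach Larsen's constant $4$ for $d\ge3$, and we do not know whether the number $8$ in Theorem~\ref{thm:eight} is optimal.
\end{remark}

Both theorems come from a statement about random algebraic integers, whose terms are defined in \S\ref{sec:prelim}.

\begin{theorem}\label{thm:arith}
Let $x\ge0$ be an arithmetic variable, and let $d\ge2$.
\begin{enumerate}
\item There is a $k\le8$ with $\E(x^k)\ne u_k(d)$.
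\item If $x$ has orthogonal conjugates, there is such a $k\le6$.
\end{enumerate}
\end{theorem}

The ideas behind the proof are as follows. Thompson observed that Siegel's bound \cite{Siegel} for the trace of a totally positive integer forces an irreducible character to be zero or a root of unity on at least a third of a finite group \cite[Problem 3.15]{Isaacs}. Galois arguments of this kind give vanishing theorems for fusion rings as well \cite{Burciu,BP}. In the other direction, a few moments bound the atoms of a measure from above, by the classical method of Chebyshev and Markov. Eight moments are enough to make the two bounds incompatible. A similar comparison, between an average over a spectrum and lower bounds for normalized traces, was used by Calegari--Morrison--Snyder \cite{CMS} to exclude families of principal graphs.

With only six moments we need more information. In a braided category, the Galois conjugates of the adjoint character $x-1$ are again irreducible characters, so they are orthogonal. This makes the normalized trace of $x$ nearly constant when the field of values of $x$ is large. An auxiliary function in the manner of Smyth \cite{Smyth} then shows that this field is at most quadratic, and two explicit polynomials dispose of the remaining cases.

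The first argument is not special to the unitary group. With the notion of depth given in Definition~\ref{df:depth}, it yields the following.

\begin{theorem}\label{thm:all}
There is an absolute constant $t_0$ with the following property. Let $G$ be a compact connected group, and let $V$ be a finite dimensional representation of $G$ with non-abelian image. Then no object of a weakly integral fusion category has the fusion rules of $V$ to depth $t_0$.
\end{theorem}

\subsection{Detailed summary}
In \S\ref{sec:prelim} we introduce arithmetic variables and prove Thompson's inequality for them. In \S\ref{sec:background} we attach such variables to objects of fusion categories, and deduce Theorems~\ref{thm:eight} and~\ref{thm:six} from Theorem~\ref{thm:arith}. The two parts of Theorem~\ref{thm:arith} are proved in \S\ref{sec:eight} and \S\ref{sec:six}. These two sections use no category theory, and every calculation in them can be checked by hand. Theorem~\ref{thm:all} is proved in \S\ref{sec:all}.

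\section{Definitions and preliminaries}\label{sec:prelim}

For an algebraic number $\alpha$, let $\T(\alpha)$ be the average of its conjugates, and let $\Tr(\alpha)$ be their sum. We use the following facts about small traces.

\begin{theorem}[Siegel \cite{Siegel}, Smyth \cite{Smyth}]\label{thm:siegel}
Let $\alpha\neq1$ be a totally positive algebraic integer. Then $\T(\alpha)\ge3/2$. If $\T(\alpha)<7/4$, then $\alpha$ is a root of $t^2-3t+1$ or of $t^3-5t^2+6t-1$.
\end{theorem}

\begin{df}
An \emph{arithmetic variable} is a function $x$ on a finite probability space such that every point has positive rational probability, every value of $x$ is a real algebraic integer, and every moment $\E(x^k)$ is rational.
\end{df}

For $\sigma\in\Gal(\overline{\Q}/\Q)$ we write $\sigma x$ for the composite $\sigma\circ x$, which is a function on the same space.

\begin{lemma}\label{lem:invariant}
Let $x$ be an arithmetic variable. Then $\sigma x$ has the same distribution as $x$. In particular, if $x\ge0$ then each non-zero value of $x$ is totally positive. For every $F\in\Q[t]$,
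\begin{equation}\label{eq:average}
\E\bigl(F(x)\bigr)=\E\bigl(\T(F(x))\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The probabilities and the moments are rational, so $\E((\sigma x)^k)=\sigma\E(x^k)=\E(x^k)$ for all $k$. By polynomial interpolation, these numbers determine a finitely supported measure on $\C$. Averaging over $\sigma$ gives \eqref{eq:average}.
\end{proof}

\begin{lemma}[Thompson's inequality]\label{lem:thompson}
If $x\ge0$ is an arithmetic variable and $\E(x)=1$, then
$$3\,\Prob(x=0)+\Prob(x=1)\ge1.$$
\end{lemma}

\begin{proof}
Call the two probabilities $p_0$ and $p_1$. By \eqref{eq:average} and Theorem~\ref{thm:siegel},
$$1=\E(\T(x))\ge p_1+\tfrac32(1-p_0-p_1).\qedhere$$
\end{proof}

\begin{df}\label{df:orth}
Let $x$ be an arithmetic variable, and put $y=x-1$. We say that $x$ \emph{has orthogonal conjugates} if, whenever $\sigma x\ne x$,
$$\E(y\cdot\sigma y)=0,\qquad \E(y^2\cdot\sigma y)\ge0,\qquad \E\bigl(y\cdot(\sigma y)^2\bigr)\ge0 .$$
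\end{df}

By Schur--Weyl duality, $u_k(d)$ is the sum of the squares of the degrees of the irreducible representations of $S_k$ whose diagrams have at most $d$ rows. Equivalently, it counts the permutations of $k$ letters with no increasing subsequence of length $d+1$ \cite{Rains}. The values we need are these.
$$\begin{array}{c|rrrrrrrr}
d\ \backslash\ k&1&2&3&4&5&6&7&8\\ \hline
2&1&2&5&14&42&132&429&1430\\
3&1&2&6&23&103&513&2761&15767\\
4&1&2&6&24&119&694&4582&33324\\
5&1&2&6&24&120&719&5003&39429\\
6&1&2&6&24&120&720&5039&40270\\
7&1&2&6&24&120&720&5040&40319\\
\ge8&1&2&6&24&120&720&5040&40320
\end{array}$$

\section{Background on fusion categories}\label{sec:background}

We work over $\C$, and refer to \cite{EGNO} for the general theory. The Grothendieck ring $K(\Cat)$ of a fusion category $\Cat$ has the simple objects as a basis. Let $\tau(a)$ be the coefficient of $\one$ in $a\in K(\Cat)$. Then $\tau$ is a trace, the basis is orthonormal for the form $\tau(ab^*)$, and left multiplication by $a^*$ is the transpose of left multiplication by $a$. The algebra $K(\Cat)\otimes\C$ is semisimple, and
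$$\tau=\sum_E f_E^{-1}\Tr_E,$$
where $E$ runs over its irreducible representations. The numbers $f_E$ are the \emph{formal codegrees}. Let $I$ be the adjoint of the forgetful functor from the Drinfeld center $\mathcal Z(\Cat)$ to $\Cat$.

\begin{theorem}[Etingof--Nikshych--Ostrik {\cite[Propositions 8.12, 8.23, 8.24, 8.27]{ENO}}]\label{thm:ENO}
Let $\Cat$ be weakly integral. Then $\mathcal Z(\Cat)$ is weakly integral, and $\Cat$ has a spherical structure for which dimensions are Frobenius--Perron dimensions. The square of the dimension of each simple object is an integer.
\end{theorem}

\begin{theorem}[Ostrik {\cite[Theorem 2.13]{Ostrik}}]\label{thm:ostrik}
If $\Cat$ is spherical, then each formal codegree has the form $\dim(\Cat)/\dim(Z)$ for a simple summand $Z$ of $I(\one)$.
\end{theorem}

The next lemma does not assume that $K(\Cat)$ is commutative.

\begin{lemma}\label{lem:variable}
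Let $\Cat$ be weakly integral, and let $a=a^*\in K(\Cat)$. There is an arithmetic variable $x$ with $\E(x^k)=\tau(a^k)$ for all $k$. If $a=[X\otimes X^*]$, then $x\ge0$.
\end{lemma}

\begin{proof}
The dimensions of the simple summands of $I(\one)$ are positive square roots of integers. Counted with multiplicity, they add up to the integer $\dim I(\one)=\dim(\Cat)$. Applying any Galois automorphism to this sum shows that each of them is an integer. Hence every $f_E$ is a positive rational number.

Let $R=\sum_Y YY^*$, summed over the simple objects. For $b\in K(\Cat)$, the trace of left multiplication by $b$ equals both $\tau(bR)$ and $\sum_E\dim(E)\Tr_E(b)$. Thus $R$ acts on $E$ by the scalar $f_E\dim(E)$, so it is central with positive rational eigenvalues. Write $K(\Cat)\otimes\Q=\bigoplus_r K_r$, where $K_r$ is the eigenspace of $R$ for the eigenvalue $r$. Each $K_r$ is an ideal, and
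$$\tau(b)=\sum_r r^{-1}\Tr(b\mid K_r).$$
Take as probability space the pairs $(r,j)$ with $1\le j\le\dim K_r$, and give $(r,j)$ probability $1/r$. The total mass is $\tau(1)=1$. Let $x(r,j)$ be the $j$th eigenvalue of $a$ on $K_r$. Multiplication by $a$ on $K(\Cat)$ is a symmetric integer matrix, so these eigenvalues are real algebraic integers. If $a=[X\otimes X^*]$, the matrix is positive semi-definite.
\end{proof}

In the braided case we also use the Galois symmetry of the $S$-matrix, which goes back to de Boer--Goeree and Coste--Gannon \cite{CG}. We include the argument in the form we need.

\begin{lemma}\label{lem:braided}
Let $\Cat$ be weakly integral and braided, and let $X$ be an object with $m_1(X)=1$ and $m_2(X)=2$. There is an arithmetic variable $x\ge0$ with orthogonal conjugates such that $\E(x^k)=m_k(X)$ for all $k$.
\end{lemma}

\begin{proof}
The braiding embeds $\Cat$ as a full tensor subcategory of $\mathcal Z(\Cat)$. By Theorem~\ref{thm:ENO} we may therefore assume that $\Cat$ is modular, with dimensions $d_V>0$ satisfying $d_V^2\in\Z$ for all simple $V$. Put $D=\sum d_V^2$, and let $(s_{UV})$ be the $S$-matrix, which is symmetric and has $s_{\one V}=d_V$. The characters of $K(\Cat)$ are given by $\chi_V(U)=s_{UV}/d_V$, and
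$$\tau=\sum_V\frac{d_V^2}{D}\,\chi_V,\qquad \sum_W\chi_U(W)\chi_U(W^*)=\frac{D}{d_U^2}.$$
Give $V$ the probability $d_V^2/D$, and put $x(V)=\chi_V(X\otimes X^*)=|\chi_V(X)|^2$. This is an arithmetic variable with the required moments.

Fix $\sigma$. For each simple $U$, the character $\sigma\chi_U$ equals $\chi_{U'}$ for some simple $U'$, and the second formula above gives $d_{U'}=d_U$. Since $\chi_V(U)=\chi_U(V)\,d_U/d_V$, it follows that
$$\sigma\chi_V(U)=\frac{\sigma(d_U)}{d_U}\cdot\frac{d_V}{\sigma(d_V)}\cdot\chi_V(U').$$
The object $g=\one'$ has dimension $1$, so it is invertible. Taking $U=\one$ gives $d_V/\sigma(d_V)=\chi_V(g^*)$. Hence, if $d_U\in\Z$, then
$$\sigma\chi_V(U)=\chi_V(U^\sigma)\quad\text{for all }V,$$
where $U^\sigma=U'\otimes g^*$ is simple.

The hypotheses say that $X$ is simple and $X\otimes X^*=\one\oplus Y$, where $Y$ is simple and self-dual. We have $d_Y=d_X^2-1\in\Z$, and $y=x-1$ is the function $V\mapsto\chi_V(Y)$. The three expectations in Definition~\ref{df:orth} are therefore the multiplicities of $\one$ in $Y\otimes Y^\sigma$, $Y\otimes Y\otimes Y^\sigma$ and $Y\otimes Y^\sigma\otimes Y^\sigma$. All are non-negative. If $\sigma x\ne x$, then $Y^\sigma\not\simeq Y$ and the first is zero.
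\end{proof}

\begin{remark}
For a character $\chi$ of a finite group $\Gamma$, none of this machinery is needed. One takes $x=|\chi|^2$ on $\Gamma$ with the uniform measure, and uses the fact that a Galois conjugate of an irreducible character is an irreducible character.
\end{remark}

\subsection{Examples of designs}

\begin{example}
On the binary icosahedral group, $|\Tr g|^2$ takes the values $0$, $1$, $4$ with multiplicities $30$, $40$, $2$, and each of the values $(3\pm\sqrt5)/2$ with multiplicity $24$. Its first six moments are $1,2,5,14,42,133$. So this group is a $5$-design for $U(2)$.
\end{example}

\begin{example}
In quantum $SU(d)$ at level $\ell$, the first $\ell$ tensor powers of the vector object decompose as they do classically. This object is therefore an $\ell$-design for $U(d)$ in a modular category, and weak integrality cannot be dropped from either theorem.
\end{example}

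\subsection{Deduction of Theorems \ref{thm:eight} and \ref{thm:six} from Theorem \ref{thm:arith}}
For the first, apply part (1) to the variable which Lemma~\ref{lem:variable} attaches to $X\otimes X^*$. For the second, a $6$-design has $m_1=1$ and $m_2=2$, so part (2) applies to the variable of Lemma~\ref{lem:braided}. \qed

\medskip
We record the resulting form of Larsen's alternative. It is known by \cite{GT,BNRT}, but the proof given here does not use the classification.

\begin{corr}
Let $d\ge2$, and let $G\subset U(d)$ be a closed subgroup with $\int_G|\Tr g|^{12}\,dg=u_6(d)$. Then $G$ contains $SU(d)$.
\end{corr}

\begin{proof}
Let $V=\C^d$. By hypothesis, $G$ and $U(d)$ have the same invariants in $\End(V)^{\otimes6}$. The same then holds in its direct summands $\End(V)^{\otimes k}$ for $k\le6$. The group $H=(G\cdot U(1))\cap SU(d)$ has the same projective image as $G$, and hence the same invariants. The case $k=2$ shows that $\mathfrak{sl}_d$ is an irreducible $H$-module, so $H$ is finite or equal to $SU(d)$. Theorem~\ref{thm:six} excludes the first possibility. Thus $G\supset[G,G]=[H,H]=SU(d)$.
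\end{proof}

\section{The case when eight moments agree}\label{sec:eight}

We prove Theorem~\ref{thm:arith}(1). Suppose that $\E(x^k)=u_k(d)$ for $k\le8$, and let
$$P(t)=t^4-21t^3+122t^2-225t+78.$$
Then $P(0)^2=6084\ge3\cdot2025$ and $P(1)^2=2025$. By Lemma~\ref{lem:thompson},
\begin{equation}\label{eq:2025}
\E\bigl(P(x)^2\bigr)\ge2025\bigl(3\,\Prob(x=0)+\Prob(x=1)\bigr)\ge2025.
\end{equation}
On the other hand,
\begin{multline*}
P(t)^2=t^8-42t^7+685t^6-5574t^5+24490t^4\\
-58176t^3+69657t^2-35100t+6084,
\end{multline*}
and the table in \S\ref{sec:prelim} gives
$$\begin{array}{c|ccccccc}
d&2&3&4&5&6&7&\ge8\\ \hline
\E(P(x)^2)&2002&1600&1966&1940&1954&1961&1962
\end{array}$$
Each entry contradicts \eqref{eq:2025}. \qed

\section{The case when six moments agree}\label{sec:six}

In this section we prove Theorem~\ref{thm:arith}(2). Suppose that $x\ge0$ has orthogonal conjugates and that $\E(x^k)=u_k(d)$ for $k\le6$. Let $L$ be the field generated by the values of $x$, and let $s=[L:\Q]$. As before, $y=x-1$, so that $\E(y)=0$ and $\E(y^2)=1$.

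\subsection{The case when $d=2$}
Let $P(t)=3t^3-18t^2+29t-9$. Then $P(0)^2=81$ and $P(1)^2=25$, so Lemma~\ref{lem:thompson} gives $\E(P(x)^2)\ge25$. However,
$$P(t)^2=9t^6-108t^5+498t^4-1098t^3+1165t^2-522t+81,$$
and the table gives $\E(P(x)^2)=23$. From now on we assume that $d\ge3$.

\subsection{A lower bound for the atom at zero}
Let $z=\Prob(x=0)$, and let $c$ be the probability that $x$ is a root of $t^3-5t^2+6t-1$.

\begin{lemma}\label{lem:atom}
We have $989z\ge169+125c$.
\end{lemma}

\begin{proof}
Let
$$A(t)=1396t-494t^2+101t^3-\tfrac{41}{4}t^4+\tfrac25t^5.$$
Then
$$tA'(t)-672=(t-1)(t-2)(2t-7)(t-6)(t-8).$$
So the local minima of $A(t)-672\log t$ on $(0,\infty)$ are at $t=1$, $7/2$ and $8$. The values there are $993.15$, $994.96\ldots$ and $989.81\ldots$ Hence
$$A(t)\ge989+672\log t\qquad(t>0).$$
A totally positive algebraic integer $\alpha$ has norm at least $1$, so $\T(A(\alpha))\ge989$.

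The roots of $t^3-5t^2+6t-1$ have power sums $5,13,38,117,370$. For these roots, $\T(A(\alpha))=3344.75/3>989+125$. Since $A(0)=0$, equation \eqref{eq:average} gives
$$\E(A(x))\ge989(1-z)+125c.$$
By the table, $\E(A(x))$ equals $819.45$ if $d=3$, $815.6$ if $d=4$, and $816$ if $d\ge5$. It is always less than $820$, and the lemma follows.
\end{proof}

\subsection{The case when $s\ge3$}
There are exactly $s$ distinct functions $\sigma y$, one for each embedding of $L$. They are orthonormal, because
$$\E(\sigma y\cdot\sigma'y)=\sigma\E(y\cdot\sigma^{-1}\sigma'y).$$
Their average is $\eta=\T(x)-1$, so $\E(\eta)=0$ and $\E(\eta^2)=1/s$. Since $\eta=-1$ where $x=0$, this says that
\begin{equation}\label{eq:variance}
\E\bigl(\eta\cdot1_{x\ne0}\bigr)=z,\qquad \frac1s=z+\E\bigl(\eta^2\cdot1_{x\ne0}\bigr).
\end{equation}
Where $x\ne0$, Theorem~\ref{thm:siegel} shows that $\eta=0$ or $\eta\ge1/2$, and so $\eta^2\ge\eta/2$. By Lemma~\ref{lem:atom},
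$$\frac1s\ge\frac{3z}2\ge\frac{507}{1978}>\frac14.$$
This leaves only $s=3$.

If $s=3$, each value of $x$ has degree $1$ or $3$, so $3\eta\in\Z$. Where $x\ne0$, therefore, $\eta=0$, $\eta=2/3$ or $\eta\ge1$. By Theorem~\ref{thm:siegel}, the value $2/3$ has probability $c$. In the other two cases $\eta^2\ge\eta$. Now \eqref{eq:variance} and Lemma~\ref{lem:atom} give
$$\frac13\ge2z-\frac{2c}9\ge\frac{338}{989}+\Bigl(\frac{250}{989}-\frac29\Bigr)c>\frac13,$$
a contradiction.

\subsection{The case when $s\le2$ and $L\ne\Q(\sqrt5)$}\label{sec:quadratic}
We first determine the possible irrational values.

\begin{lemma}\label{lem:values}
Every value of $x$ is an integer, $2\pm\sqrt2$, or $2\pm\sqrt3$.
\end{lemma}

\begin{proof}
We may assume that $s=2$. Write $x'$ and $y'$ for the conjugate functions. Since $d\ge3$, we have $\E(y^3)=\E(y'^3)=2$. By Definition~\ref{df:orth},
$$\E\bigl((y-y')^2\bigr)=2,\qquad
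\E\bigl((y-y')^2(y+y')\bigr)=4-\E(y^2y')-\E(yy'^2)\le4.$$
Hence
$$\E\bigl((x-x')^2(x+x'-4)\bigr)\le0.$$
A totally positive quadratic irrational integer outside $\Q(\sqrt5)$ has trace at least $4$. So the function inside the expectation is non-negative, and must vanish everywhere. Each irrational value therefore has trace $4$, and norm $1$ or $2$.
\end{proof}

In this case and the next we use polynomials divisible by $t(t-1)$. They can be evaluated from the following table. Its first four rows give $\E(x^{i+1}(x-1))$, and its last three give $\Tr(\alpha^{i+1}(\alpha-1))$.
$$\begin{array}{c|rrrrr}
i&0&1&2&3&4\\ \hline
d=3&1&4&17&80&410\\
d=4&1&4&18&95&575\\
d=5&1&4&18&96&599\\
d\ge6&1&4&18&96&600\\ \hline
\alpha=2+\sqrt2&8&28&96&328&1120\\
\alpha=2+\sqrt3&10&38&142&530&1978\\
\alpha=(3+\sqrt5)/2&4&11&29&76&199
\end{array}$$
Let
\begin{align*}
F(t)&=t(t-1)(t^2-11t+23)^2\\
&=t(t-1)(t^4-22t^3+167t^2-506t+529).
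\end{align*}
Then $F$ is non-negative on $\Z$, while $\Tr F(2+\sqrt2)=0$ and $\Tr F(2+\sqrt3)=94$. By Lemma~\ref{lem:values} and \eqref{eq:average}, we get $\E(F(x))\ge0$. But the first four rows of the table give $\E(F(x))=-6$, $-4$, $-2$ and $-1$ respectively.

\subsection{The case when $L=\Q(\sqrt5)$}
Now let
\begin{align*}
F(t)&=t(t-1)\bigl((t^2-12t+30)^2+\tfrac{23}2\bigr)\\
&=t(t-1)\bigl(t^4-24t^3+204t^2-720t+\tfrac{1823}{2}\bigr).
\end{align*}
The table in \S\ref{sec:quadratic} gives $\E(F(x))=-21/2$, $-3/2$, $-3/2$ and $-1/2$. By \eqref{eq:average}, we have a contradiction once we show that $\T(F(\alpha))\ge0$ for every value $\alpha$ of $x$.

The polynomial $F$ is non-negative outside $(0,1)$. We may therefore assume that $\alpha$ is irrational with a conjugate in $(0,1)$. Its minimal polynomial is then $t^2-bt+n$ with $1\le n\le b-2$.
\begin{enumerate}
\item If $b=3$, then $\alpha=(3\pm\sqrt5)/2$, and the table gives $\Tr F(\alpha)=17$.
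\item If $b=4$ or $5$, the discriminant is one of $12,8,21,17,13$, so $\alpha\notin\Q(\sqrt5)$.
\item If $b\ge6$, the larger conjugate exceeds $5$, and there $F>20\cdot\frac{23}2=230$. On $(0,1)$ we have $F\ge-\frac14\cdot\frac{1823}2>-228$. Hence $\T(F(\alpha))>0$.
\end{enumerate}
All cases are now excluded, and Theorem~\ref{thm:arith} is proved. \qed

\section{An extension of Theorem \ref{thm:eight}}\label{sec:all}

Let $V$ be a non-zero representation of a compact group. Write $S_k$ for the set of irreducible constituents of $(V\otimes V^*)^{\otimes k}$. These sets increase with $k$.

\begin{df}\label{df:depth}
An object $X$ of a fusion category $\Cat$ \emph{has the fusion rules of $V$ to depth $t$} if there is an injection $\varphi$ from $S_t$ to the simple objects of $\Cat$ whose additive extension satisfies
$$\varphi(\one)=\one,\qquad\varphi(V\otimes V^*)\simeq X\otimes X^*,\qquad\varphi(U\otimes W)\simeq\varphi(U)\otimes\varphi(W)$$
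for all $U\in S_i$ and $W\in S_j$ with $i+j\le t$.
\end{df}

For a compact simple Lie algebra $\g$, let $\nu_\g$ be the distribution of the character of $\g\otimes\C$ under Haar measure on the connected adjoint group.

\begin{lemma}\label{lem:compact}
Every sequence of compact simple Lie algebras has a subsequence along which the moments of $\nu_\g$ converge to those of a probability measure $\nu$ that has no atoms and is determined by its moments.
\end{lemma}

\begin{proof}
Suppose first that one algebra $\g$ occurs infinitely often, and take $\nu=\nu_\g$. This measure has compact support. It has no atoms, because the character is a non-constant real analytic function on a connected group.

Otherwise we may assume that the algebras are $\mathfrak{su}(n)$, $\mathfrak{so}(n)$ or $\mathfrak{sp}(n)$, all of one type, with $n\to\infty$. Write $p_j=\Tr(g^j)$ in the defining representation. The adjoint characters are
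$$|p_1|^2-1,\qquad \tfrac12(p_1^2-p_2),\qquad \tfrac12(p_1^2+p_2).$$
In the first case the limit is $W-1$ with $W$ exponential of mean $1$, since $u_k(n)=k!$ for $n\ge k$. In the other two cases, each mixed moment of $(p_1,p_2)$ agrees for large $n$ with that of $(Z_1,\sqrt2Z_2\pm1)$. Here $Z_1,Z_2$ are independent standard Gaussians, and the sign is $+$ for orthogonal groups and $-$ for symplectic groups \cite{DS,HR}. In both cases the limit is the law of $\frac12(Z_1^2-1)+Z_2/\sqrt2$. These laws have densities. They also have finite exponential moments near $0$, so they are determined by their moments.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
Suppose that for every $t\ge2$ there is a counterexample $(G,V,X)$ of depth $t$. The image of $G$ is a compact connected non-abelian Lie group, so its Lie algebra has a simple ideal $\g_t$. The representation $\g_t\otimes\C$ is an irreducible constituent of $V\otimes V^*$. Put $Y=\varphi(\g_t\otimes\C)$. By induction on $k$,
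$$Y^{\otimes k}\simeq\varphi\bigl((\g_t\otimes\C)^{\otimes k}\bigr)\qquad(k\le t).$$
So $\tau(Y^k)$ is the $k$th moment of $\nu_{\g_t}$ for $k\le t$. In particular $\tau(Y^2)=1$, and the simple object $Y$ is self-dual.

Let $y_t$ be the arithmetic variable attached to $Y$ by Lemma~\ref{lem:variable}. Lemma~\ref{lem:thompson}, applied to $y_t^2$, gives
$$\Prob\bigl(y_t\in\{-1,0,1\}\bigr)\ge\tfrac13.$$
Pass to a subsequence as in Lemma~\ref{lem:compact}. The moments of $y_t$ converge to those of $\nu$, so $y_t$ converges in distribution to $\nu$. Since $\{-1,0,1\}$ is closed, it has $\nu$-measure at least $1/3$. This is impossible, because $\nu$ has no atoms. \qed

\begin{remark}
Unlike the proofs of Theorems~\ref{thm:eight} and~\ref{thm:six}, this argument does not supply a numerical value for the constant.
\end{remark}

\end{document}
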